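\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sep}{\,|\,}

\title{Metric species trees from clade and split probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The multispecies coalescent is a statistical model for gene trees evolving inside a species tree. A sample of gene trees is often summarised by the frequencies of its clades, or of its splits if the trees are unrooted. These summaries are known to carry information on the topology of the species tree, but it has been an open problem whether they determine its edge lengths. In this paper we show that they do, for generic edge lengths. Clade probabilities determine the rooted species tree and all its internal edge lengths. Split probabilities do the same when there are at least five taxa, with no exceptional topology.
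\end{abstract}

\section{Introduction}

The \emph{multispecies coalescent} is the standard model for the disagreement between the history of a gene and the history of the species carrying it \cite{RY,DS}. Its parameter is a \emph{species tree}, a rooted binary tree whose internal edges have positive lengths. One gene lineage starts at each leaf and moves towards the root, and any two lineages in the same edge merge at rate one. The result is a random rooted binary tree, the \emph{gene tree}. A \emph{clade} is the set of leaves below a vertex of the gene tree, and a \emph{split} is the bipartition of the leaves given by an edge. We ask whether the species tree can be recovered from either of the families
\[
\bigl(\Prob(C\text{ is a clade})\bigr)_{C\subseteq X}
\qquad\text{and}\qquad
\bigl(\Prob(C\sep X\setminus C\text{ is a split})\bigr)_{C\subseteq X},
\]
where $X$ is the set of leaves, called \emph{taxa}. Estimates of these numbers are the input to consensus methods and to the inference methods STAR \cite{LYPE} and NJ$_{st}$ \cite{LY}.

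The smallest example has three taxa $a,b,c$, where $a$ and $b$ lie below an edge of length $t$. With $x=e^{-t}$, the clade $\{a,b\}$ has probability $1-\frac23x$ and the clade $\{a,c\}$ has probability $\frac13x$, so $t$ is determined. If the whole distribution of the gene tree is known, larger trees reduce to this example by restricting to three taxa at a time. That argument is not available for clades. Many clades of one gene tree can restrict to the same set, so summing their probabilities gives the expected length of a path rather than a probability. This length depends on the taxa we tried to remove.

In previous work, Allman, Degnan and Rhodes proved that the distribution of the unrooted gene tree determines the rooted species tree with its internal edge lengths, for five or more taxa \cite{ADRunrooted}. They showed that clade probabilities determine the rooted topology \cite{ADRclades,ADRstar}, and that split probabilities determine the unrooted topology \cite{ADRustar}. In \cite{ADRsplits} they located the root from split probabilities for generic edge lengths, leaving one possible exception on six taxa. To our knowledge, the identifiability of edge lengths from either summary has remained open beyond small trees.

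We settle this problem for generic edge lengths. Clade probabilities determine the species tree whenever certain explicit resultants do not vanish (Theorem~\ref{thm:clades}). Split probabilities determine a generic species tree on at least five taxa (Theorem~\ref{thm:splits}), which also removes the six-taxon exception. The main tool is a linear change of coordinates. Once a subtree is known, it lets us replace that subtree by two, three or four exchangeable lineages. The next edge length can then be read from a low-degree equation.

The paper proceeds as follows. Section~\ref{sec:model} sets up the model and defines regular species trees. In Section~\ref{sec:coordinates} we construct the change of coordinates. It is applied to clades in Section~\ref{sec:clades} and to splits in Section~\ref{sec:splits}. Section~\ref{sec:further} discusses the non-generic case.

\section{Multispecies coalescent models}\label{sec:model}

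We first fix a notation which treats clades and splits together, and then describe the genericity condition.

\subsection{Combinatorics of coalescent models}

Let $T$ be a rooted binary tree on a set $X$ of $n\ge3$ taxa. We identify a vertex of $T$ with the set of taxa below it, and call this set a \emph{cluster}. A cluster of size two is a \emph{cherry}. The edge above a cluster $A$ is the \emph{population} $A$, and the population $X$ above the root is infinitely long. For $1<|A|<n$, population $A$ has a length $0<t_A<\infty$, and we put $x_A=e^{-t_A}$. A species tree is thus a pair $\sigma=(T,x)$ with $x\in(0,1)^{n-2}$. Pendant edges contain a single lineage, so their lengths play no role.

A lineage is identified with the set of taxa descending from it. The lineages entering population $A$ form a random partition $\Pi_A$ of $A$, and those leaving it form a coarser partition $\Pi_A^+$. If $A$ has children $A_1,A_2$, then $\Pi_A$ is the union of the independent partitions $\Pi_{A_1}^+$ and $\Pi_{A_2}^+$. The probability that $k$ lineages pass through $A$ without merging is $x_A^{\binom k2}$. For three lineages, the probability that a given pair merges and nothing else happens is $\frac12(x_A-x_A^3)$.

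From the gene tree we form an unrooted binary tree $G$ with leaf set $Y$. In the \emph{split setting} we suppress the root, and $Y=X$. In the \emph{clade setting} we attach a new leaf $r$ to the root, and $Y=X\cup\{r\}$. Let $S(C)$ be the probability that an edge of $G$ separates $C$ from $Y\setminus C$. Knowing $S$ is equivalent to knowing the split probabilities in the first setting, and the clade probabilities in the second. Two species trees on $X$ are \emph{indistinguishable} if they have the same $S$. For disjoint non-empty $U,W\subseteq Y$, the sum
\[
N(U\sep W)=\sum_{U\subseteq C\subseteq Y\setminus W}S(C)
\]
is the expected number of edges of $G$ separating $U$ from $W$. We write $ab$ for $\{a,b\}$, and so on.

We make constant use of \emph{exchangeability}. Stop the process at the start of a population $A$, or just after a merger in $A$, and condition on what has happened so far in and below $A$. Contract the subtree of $G$ belonging to each present lineage of $A$ to a leaf. The distribution of the contracted tree is invariant under permutations of these leaves. Each edge lost in the contraction has one side properly contained in a single lineage.

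The next lemma is the principle behind the consistency of STAR and its unrooted version \cite{LYPE,ADRstar,ADRustar}. We include its short proof.

\begin{lem}\label{lem:topology}
Indistinguishable species trees have the same rooted topology in the clade setting, and the same unrooted topology in the split setting.
\end{lem}

\begin{proof}
In the clade setting, attach $r$ to the root of $T$ as well. A binary tree is determined by its quartets, so it suffices to show that $N(ab\sep cd)>N(ac\sep bd)$ whenever an edge of $T$ separates $ab$ from $cd$.

Let $A$ be a minimal cluster containing at least three of $a,b,c,d$. By symmetry we may assume that $a,b$ lie in one child of $A$ and $c$ in the other. With positive probability, $a$ and $b$, or $c$ and $d$, have merged before entering $A$. Then some edge of $G$ separates $ab$ from $cd$, and none separates $ac$ from $bd$. Otherwise the two counts have the same expectation, by exchanging the lineages of $b$ and $c$.
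\end{proof}

An unrooted binary tree on five leaves has two cherries and one \emph{middle leaf}. If its leaves are exchangeable, a given pair is a cherry with probability $\frac15$.

\begin{lem}\label{lem:four}
In the split setting, let four lineages $1,2,3,4$ enter a population of parameter $x$ directly below the root, and let a single lineage $c$ reach the root from the other side. Then
\[
S(12)-S(1c)=\tfrac1{18}(1-x^6).
\]
\end{lem}

\begin{proof}
With probability $x^6$ five exchangeable lineages reach the root, and the difference is zero. Otherwise the first merger produces a cherry and leaves three exchangeable lineages. Then $c$ lies in the other cherry with probability $\frac23$, so conditionally $S(1c)=\frac16$. From $6S(12)+4S(1c)=2$ we get $S(12)=\frac29$.
\end{proof}

\subsection{Algebra of coalescent models}

The probability that $k$ lineages entering $A$ merge into exactly $l$ is a polynomial in $x_A$ \cite{Tavare}. Given these numbers for all populations, the merging pairs are chosen uniformly. Hence each $S(C)$ is a polynomial in $x$. It also describes the limiting cases $x_A=0$, where all lineages in $A$ merge, and $x_A=1$, where none do.

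For a cluster $A\ne X$ we define the \emph{lineage polynomial}
\[
\pi_A(z)=\sum_{k=1}^{|A|}\Prob\bigl(|\Pi_A^+|=k\bigr)\,z^{k-1}.
\]
It has degree $|A|-1$ and positive coefficients. A species tree is \emph{regular} if $\pi_{A_1}$ and $\pi_{A_2}$ are coprime whenever $A_1,A_2$ are the two children of a cluster.

\begin{ex}\label{ex:regular}
A leaf has lineage polynomial $1$, so every caterpillar tree is regular. A cherry $A$ has lineage polynomial $1-x_A+x_Az$. For two sister cherries, the condition says that their edge lengths differ.
\end{ex}

\begin{lem}\label{lem:generic}
For each $T$, the points $x$ for which $(T,x)$ is not regular lie in the zero set of a non-zero polynomial.
\end{lem}

\begin{proof}
The resultant of $\pi_{A_1}$ and $\pi_{A_2}$ is a polynomial in $x$. Put $x_B=1$ for all $B\subseteq A_1$ and keep the other parameters in $(0,1)$. Then $\pi_{A_1}=z^{|A_1|-1}$ and $\pi_{A_2}(0)\neq0$, so the resultant is not identically zero. Take the product over all pairs of sisters.
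\end{proof}

\section{A linear change of coordinates}\label{sec:coordinates}

Let $A$ be a cluster. For $1\le j<k\le|A|$ we define a function on the subsets $C$ of $A$ by
\[
\phi^A_{k,j}(C)=\Prob\bigl(\Pi_A\text{ has $k$ blocks, and $C$ is the union of $j$ of them}\bigr).
\]
These functions vanish at $\emptyset$ and $A$. They depend only on the clusters inside $A$ and on the parameters $x_B$ with $B\subsetneq A$. Two species trees sharing these data are said to \emph{agree below} $A$. We write $\delta_C$ for the function which is one at $C$ and zero elsewhere.

\begin{thm}\label{thm:independent}
If $\sigma$ is regular, then for every cluster $A$ the functions $\phi^A_{k,j}$, $1\le j<k\le|A|$, are linearly independent.
\end{thm}

\begin{proof}
We use induction on $m=|A|$, the case $m=1$ being empty. Let $A_1,A_2$ be the children of $A$, with sizes $m_1\ge m_2$. Define $\psi^i_{k,j}$ in the same way as $\phi^{A_i}_{k,j}$, but with $\Pi^+_{A_i}$ in place of $\Pi_{A_i}$, and allowing $0\le j\le k$.

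For $0<j<k$, conditioning on $\Pi_{A_i}$ shows that $\psi^i_{k,j}$ is $x_{A_i}^{\binom k2}\phi^{A_i}_{k,j}$ plus a linear combination of the $\phi^{A_i}_{k',j'}$ with $k'>k$. By induction these $\psi^i_{k,j}$ are linearly independent, and they remain so when we adjoin $\delta_\emptyset$ and $\delta_{A_i}$. Call the resulting independent set $\mathcal B_i$. With $p_i(k)=\Prob(|\Pi_{A_i}^+|=k)$, the remaining functions are
\[
\psi^i_{k,0}=p_i(k)\,\delta_\emptyset\qquad\text{and}\qquad\psi^i_{k,k}=p_i(k)\,\delta_{A_i}.
\]
Since $\Pi^+_{A_1}$ and $\Pi^+_{A_2}$ are independent,
\[
\phi^A_{k,j}=\sum_{\substack{k_1+k_2=k\\ j_1+j_2=j}}\psi^1_{k_1,j_1}\otimes\psi^2_{k_2,j_2}.
\]
Suppose that $\sum g(k,j)\phi^A_{k,j}=0$, and expand this relation in the tensor products of elements of $\mathcal B_1$ and $\mathcal B_2$. We claim that $g(k,j)=0$ for all $k\ge3$.
\begin{enumerate}
\item \underline{$m_2=1$.} For $0<j<k\le m_1$, the coefficients of $\psi^1_{k,j}\otimes\delta_\emptyset$ and $\psi^1_{k,j}\otimes\delta_{A_2}$ are $g(k+1,j)$ and $g(k+1,j+1)$. This proves the claim.

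\item \underline{$m_2\ge2$.} For $0<j_i<k_i\le m_i$, the coefficient of $\psi^1_{k_1,j_1}\otimes\psi^2_{k_2,j_2}$ is $g(k_1+k_2,j_1+j_2)$. Hence $g(k,j)=0$ for $2\le j\le k-2$.

For $j=1$, let $\lambda$ be the linear form on polynomials of degree at most $m-3$ given by $\lambda(z^{k-3})=g(k,1)$. The coefficients of $\psi^1_{k_1,1}\otimes\delta_\emptyset$ and of $\delta_\emptyset\otimes\psi^2_{k_2,1}$ give
\[
\lambda(z^{k_1-2}\pi_{A_2})=0\quad(2\le k_1\le m_1),\qquad
\lambda(z^{k_2-2}\pi_{A_1})=0\quad(2\le k_2\le m_2).
\]
These $m-2$ polynomials are the rows of the Sylvester matrix of $\pi_{A_1}$ and $\pi_{A_2}$, which is invertible by regularity. So $\lambda=0$. The same argument with $\psi^1_{k_1,k_1-1}\otimes\delta_{A_2}$ and $\delta_{A_1}\otimes\psi^2_{k_2,k_2-1}$ gives $g(k,k-1)=0$ for $k\ge3$.
\end{enumerate}
Finally $g(2,1)=0$, because $\phi^A_{2,1}(A_1)=p_1(1)p_2(1)>0$.
\end{proof}

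For a regular tree we can therefore choose functions $f^A_{k,j}$, supported on the proper non-empty subsets of $A$, which are dual to the $\phi^A_{k,j}$:
\[
\sum_{C}f^A_{k,j}(C)\,\phi^A_{k',j'}(C)=
\begin{cases}1&\text{if }(k,j)=(k',j'),\\0&\text{otherwise.}\end{cases}
\]

\begin{ex}
Let $A=abc$ contain the cherry $ab$ with parameter $y$. Then $\phi^A_{3,j}$ is $y$ times the indicator of the sets of size $j$, and $\phi^A_{2,1}=(1-y)(\delta_{ab}+\delta_c)$. We may take
\[
f^A_{3,1}=\frac{\delta_a}{y},\qquad f^A_{3,2}=\frac{\delta_{ac}}{y},\qquad f^A_{2,1}=\frac{\delta_c-\delta_a}{1-y}.
\]
\end{ex}

The new coordinates have a probabilistic meaning. Delete everything below $A$, and let $k$ lineages labelled $1,\dots,k$ enter population $A$ instead. Write $S^{A,k}$ and $N^{A,k}$ for the functions $S$ and $N$ of this modified model.

\begin{cor}\label{cor:replace}
Let $\sigma$ be regular and indistinguishable from $\sigma'$, and suppose that they agree below a cluster $A\neq Y$. Let $2\le k\le|A|$. Then they have the same value of $S^{A,k}(E)$ for every set $E$ containing some but not all of $1,\dots,k$. In particular, they have the same $N^{A,k}(U\sep W)$ whenever both $U$ and $W$ meet $\{1,\dots,k\}$.
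\end{cor}

\begin{proof}
Let $\emptyset\ne C\subsetneq A$ and $D\subseteq Y\setminus A$. Let $\rho(C)$ be the probability that $C$ is a clade properly contained in a block of $\Pi_A$. An edge of $G$ either cuts off such a clade, or survives the contraction of the blocks. Hence
\[
S(C\cup D)=\mathbf 1_{D=\emptyset}\,\rho(C)+\mathbf 1_{D=Y\setminus A}\,\rho(A\setminus C)
+\sum_{k,j}\phi^A_{k,j}(C)\,S^{A,k}(\{1,\dots,j\}\cup D).
\]
The functions $S$, $\rho$ and $\phi^A_{k,j}$ are the same for both trees. Multiply by $f^A_{k,j}(C)$ and sum over $C$.
\end{proof}

\section{Edge lengths from clade probabilities}\label{sec:clades}

We recover the edge lengths from the leaves upwards. The first three results hold in both settings. We begin with an equation for the edge above a cluster of size at least three.

\begin{lem}\label{lem:cubic}
Let $B$ be a cluster with $|B|\ge3$ and parent $A\ne Y$. Choose $c\in A\setminus B$ and $o\in Y\setminus A$, and put
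\[
\beta=1+N^{B,2}(1c\sep 2o)-N^{B,2}(1\sep 2co),\qquad
\eta=N^{B,3}(1c\sep 23o)-N^{B,3}(12\sep 3co).
\]
Then $x=x_B$ satisfies
\begin{equation}\label{eq:cubic}
\eta=\tfrac12(1-x^2)\beta-\tfrac13(1-x^3)\qquad\text{and}\qquad x>\beta.
\end{equation}
Consequently $\beta$ and $\eta$ determine $x_B$.
\end{lem}

\begin{proof}
Let $\gamma_1$ and $\gamma_2$ be the values of $N^{B,2}(1c\sep2o)$ and $N^{B,2}(1\sep2co)$, conditional on $1$ and $2$ not merging in $B$. If they do merge, the two counts are $0$ and $1$. Therefore
\begin{equation}\label{eq:beta}
\beta=x(1+\gamma_1-\gamma_2).
\end{equation}
To compute $\eta$ we condition on what happens to $1,2,3$ in $B$.
\begin{itemize}
\item If nothing merges, the two terms cancel by exchanging $2$ with the lineage of $c$ at the start of $A$.
\item If only the pair $23$, $12$ or $13$ merges, the difference is $\gamma_1$, $-\gamma_2$ or $0$, respectively.
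\item If all three merge, the first count is zero, and the second is one exactly when $12$ merges first. The difference is $-\frac13$.
\end{itemize}
Thus
\[
\eta=\tfrac12(x-x^3)(\gamma_1-\gamma_2)-\tfrac13\bigl(1-\tfrac32x+\tfrac12x^3\bigr),
\]
and substituting \eqref{eq:beta} gives the equation in \eqref{eq:cubic}.

For the inequality we must show that $\gamma_1<\gamma_2$. Contract the lineages entering $A$, and consider the subtree spanned by $1,2,c,o$. Let $I$ be the number of edges on its internal path, and $L$ the total number on the pendant paths of $1,2,c$. These three lineages are exchangeable, so $3\gamma_1=\E I$ and $3\gamma_2=\E L$.

Stop the process when two of the four lineages first merge. The leaf $r$ takes part in no merger. One of $1,2,c$, say $u$, is not involved, and it lies in the same population as the merged lineage. The three remaining lineages have a median vertex. The path from the merged lineage to the median has $I$ edges, and the path from the current lineage of $u$ to the median is part of the pendant path of $u$. By exchangeability these two paths have the same expected length. The other two pendant paths are non-empty, so $\E I\le\E L-2$.

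For fixed $\beta$, the right hand side of the equation in \eqref{eq:cubic} has derivative $x(x-\beta)$. It is therefore strictly increasing for $x>\max(0,\beta)$, which proves the last claim.
\end{proof}

Cherries need a different equation.

\begin{lem}\label{lem:depth}
Let $a$ and $c$ lie in different children of a cluster $A\ne Y$, and let $o\in Y\setminus A$. Let $h(a)$ be the expected number of mergers on the lineage of $a$ before it enters $A$, and define $h(c)$ likewise. Then
\[
N(a\sep o)-N(c\sep o)=h(a)-h(c).
\]
\end{lem}

\begin{proof}
Contract the lineages entering $A$. The paths from $a$ and $c$ to $o$ lose one edge for each earlier merger on their lineage. What remains of the two paths has the same expected length, by exchangeability.
\end{proof}

\begin{prop}\label{prop:below}
Let $\sigma$ be regular and indistinguishable from $\sigma'$. Suppose that $A\ne Y$ is a cluster of both, and that they have the same clusters inside $A$. Then they agree below $A$.
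\end{prop}

\begin{proof}
There is nothing to prove for $|A|\le2$. By induction the trees agree below the children $A_1,A_2$ of $A$, and it remains to compare the edges above $A_1$ and $A_2$.

If $|A_i|\ge3$, Corollary~\ref{cor:replace} shows that both trees have the same $\beta$ and $\eta$ for $B=A_i$. So $x_{A_i}=x'_{A_i}$ by Lemma~\ref{lem:cubic}.

Suppose that $A_1$ is a cherry and $A_2$ is not. For $c\in A_2$, we now know that $h(c)$ is the same in both trees. For $a\in A_1$ we have $h(a)=1-x_{A_1}$, so $x_{A_1}=x'_{A_1}$ by Lemma~\ref{lem:depth}.

Finally let $A_1=ab$ and $A_2=cd$ be cherries, with parameters $u,v$ in $\sigma$ and $u',v'$ in $\sigma'$. Lemma~\ref{lem:depth} gives $u-v=u'-v'$, and this is non-zero by regularity. Let $g$ be the probability that two given lineages form one side of a split, conditional on three lineages entering $A$. Conditioning on $\Pi_A$ and using exchangeability, we find
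\[
S(acd)-S(abc)=(u-v)g,\qquad S(ab)-S(ac)=1-u+u(1-v)g.
\]
By the first equation $g$ is the same in both trees. Write $u'=u+s$ and $v'=v+s$. Subtracting the two instances of the second equation gives
\[
s\bigl(1-g+g(u+v')\bigr)=0.
\]
The second factor is positive, so $s=0$.
\end{proof}

\begin{thm}\label{thm:clades}
A regular species tree is the only species tree with its clade probabilities. In particular, clade probabilities determine the rooted topology and all internal edge lengths of a generic species tree, and of every caterpillar tree.
\end{thm}

\begin{proof}
The rooted topology is determined by Lemma~\ref{lem:topology}. In the clade setting $X\ne Y$, so Proposition~\ref{prop:below} applies with $A=X$. The second statement follows from Lemma~\ref{lem:generic} and Example~\ref{ex:regular}.
\end{proof}

\section{Extending the result to split probabilities}\label{sec:splits}

Throughout this section we work in the split setting with $n\ge5$. Now $X=Y$, so Proposition~\ref{prop:below} does not reach the edges at the root. We also have to find the root itself.

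\subsection{The edges at the root}

\begin{prop}\label{prop:rootedges}
If $(T,x)$ is regular and indistinguishable from $(T,x')$, then $x=x'$.
\end{prop}

\begin{proof}
Let $A$ and $B$ be the children of the root, with $|A|\ge3$. By Proposition~\ref{prop:below} the trees agree below $A$ and below $B$.

If $B$ is a leaf $c$, then $|A|\ge4$. By Corollary~\ref{cor:replace} and Lemma~\ref{lem:four}, both trees have the same value of
\[
S^{A,4}(12)-S^{A,4}(1c)=\tfrac1{18}(1-x_A^6),
\]
and we are done.

Now let $|B|\ge2$. For proper non-empty subsets $C\subset A$ and $D\subset B$, the set $C\cup D$ can be a side of a split only if it is a union of blocks of $\Pi_A$ and $\Pi_B$. These partitions are independent, so
\[
q_k=\sum_{C,D}f^A_{k,1}(C)\,f^B_{2,1}(D)\,S(C\cup D)
\]
is the probability that a given lineage of $A$ and a given lineage of $B$ form one side of a split, when $k$ lineages enter $A$ and two enter $B$. Explicitly,
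\[
q_2=\tfrac13x_Ax_B,\qquad
q_3=x_B\bigl(\tfrac15x_A^3+\tfrac16(x_A-x_A^3)\bigr).
\]
The monomials $x_Ax_B=3q_2$ and $x_A^3x_B=30q_3-15q_2$ are thus the same for both trees. They determine $x_A$ and $x_B$.
\end{proof}

\subsection{The position of the root}

We say that a tree has the \emph{form} $((A_1,A_2),A_3)$ if its root has children $A_1\cup A_2$ and $A_3$, and $A_1\cup A_2$ has children $A_1$ and $A_2$. The first lemma uses a linear invariant of the kind introduced in \cite{ADRclades,ADRsplits}.

\begin{lem}\label{lem:far}
Let $T$ have the form $((A_1,A_2),A_3)$ with $|A_1|\ge3$. There is a non-zero polynomial $F$ such that $F(x)=0$ whenever $(T,x)$ is indistinguishable from a species tree in which $A_2$ and $A_3$ are sister clusters.
\end{lem}

\begin{proof}
Let $B$ be a child of $A_1$ which is not a leaf, and let $C$ be the other child. Choose $b\in A_2$ and $c\in A_3$, and put
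\[
F=N(C\cup b\sep B\cup c)-N(C\cup c\sep B\cup b).
\]
If $A_2$ and $A_3$ are sisters, this vanishes by exchanging the lineages of $b$ and $c$ at the start of $A_2\cup A_3$. On $T$, set $x_B=x_{A_1}=1$ and all other parameters to zero. Exactly four lineages enter $A_1\cup A_2$, namely $C$, $A_2$ and the two children of $B$. Lemma~\ref{lem:four} gives $F=S(C\cup A_2)-S(C\cup A_3)=\frac1{18}$.
\end{proof}

The remaining positions of the root are separated by inequalities.

\begin{lem}\label{lem:nearlarge}
Let $\sigma$ have the form $((A_1,A_2),A_3)$ and $\sigma'$ the form $((A_3,A_2),A_1)$, with $|A_1|,|A_3|\le2$ and $|A_2|\ge3$. If $\sigma$ is regular, then $\sigma$ and $\sigma'$ have different split probabilities.
\end{lem}

\begin{proof}
Suppose they are indistinguishable. By Lemma~\ref{lem:topology} and Proposition~\ref{prop:below} they agree below $A_2$. Choose $a\in A_1$ and $c\in A_3$. By Corollary~\ref{cor:replace}, both trees have the same value of
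\[
H=N^{A_2,3}(1a\sep23c)-N^{A_2,3}(1c\sep23a).
\]
We show that $H>0$ for $\sigma$, without using regularity. By symmetry $H<0$ for $\sigma'$, a contradiction.

If the first merger in $A_2$ is $12$ or $13$, both counts are zero. If it is $23$, the terms cancel by exchanging the two resulting lineages. So we may assume that $1,2,3,a$ enter $A_1\cup A_2$ as distinct lineages. If no two of them merge there, the terms cancel by exchanging $a$ and $c$ at the root. The remaining event has positive probability, and we condition on it.

This event is symmetric in the four lineages. Hence the conditional value of $H$ is $\frac16\E U-\frac14\E W$, where $U$ counts the edges having exactly two of the four lineages on the side of $c$, and $W$ those having exactly one.

Stop when two of the four first merge, and contract. Call the merged lineage $\ell_1$ and the other two $\ell_2,\ell_3$. In the subtree spanned by $\ell_1,\ell_2,\ell_3,c$, let $I$ be the length of the internal path and $L_i$ that of the pendant path of $\ell_i$. If this quartet pairs $c$ with $\ell_1$, then $(U,W)=(L_1+I,0)$. Otherwise $(U,W)=(L_1,I)$. Since the $\ell_i$ are exchangeable,
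\[
\tfrac16\E U-\tfrac14\E W=\tfrac1{18}\,\E(L_1+L_2+L_3-2I).
\]

The contracted tree has at most two other leaves: a lineage $a'$ from $A_1$, and a taxon $c'\in A_3$. Let $p$ be the probability that $a'$ attaches to a pendant path of some $\ell_i$. Let $p'$ and $p''$ be the probabilities that $a'$ and $c'$, respectively, attach to the internal path. These are conditional on the stopped history, and are taken to be zero for an absent leaf. The conditional expectation of $L_1+L_2+L_3-2I$ is at least
\[
(3+p)-2(1+p'+p'')=(p-2p')+(1-2p'').
\]
If $a'$ is present, it is exchangeable with the $\ell_i$. In the tree on $\ell_1,\ell_2,\ell_3,a',c$, it is the middle leaf with probability at most $\frac14$, and forms a cherry with $c$ with probability at most $\frac14$. So $p\ge\frac12\ge2p'$. If $c'$ is present, then $c$ and $c'$ are equally likely to be the middle leaf of the tree on $\ell_1,\ell_2,\ell_3,c,c'$. Neither is the middle leaf when they merge in $A_3$, so $2p''<1$. The expectation is therefore positive.
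\end{proof}

\begin{lem}\label{lem:nearsmall}
Let $\sigma$ have the form $((A_1,A_2),A_3)$ and $\sigma'$ the form $((A_3,A_2),A_1)$, with all $|A_i|\le2$. Then $\sigma$ and $\sigma'$ have different split probabilities.
\end{lem}

\begin{proof}
If $n=5$, exactly one $A_i$ is a leaf. We replace it by a cherry with parameter zero. This replaces a leaf of $G$ by a cherry, so the new split probabilities are determined by the old ones. We may thus write $A_1=aa'$, $A_2=bb'$ and $A_3=cc'$, where at most one cherry, the same in both trees, has parameter zero. Put
\[
\Lambda=S(aa')-S(cc')+2\bigl(S(ab)-S(bc)\bigr)+2\bigl(S(abb')-S(bb'c)\bigr).
\]

In $\sigma$, condition on the numbers $k_1,k_2,k_3,k$ of lineages leaving $A_1$, $A_2$, $A_3$ and $A_1\cup A_2$. Given these numbers, the merging pairs in $A_1\cup A_2$ are uniform. With four or five lineages at the root, a given pair of them forms a side of a split with probability $\frac13$ or $\frac15$, respectively. This gives the following table. In its first three rows $k=1$ or $k_3=1$, so $cc'$ is always a side of a split. In the other rows $k_3=2$.
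\[
\begin{array}{ccc|cccccc|c}
k_1&k_2&k&S(aa')&S(cc')&S(ab)&S(bc)&S(abb')&S(bb'c)&\Lambda\\ \hline
1&1,2&&1&1&0&0&0&0&0\\
2&1&&1/3&1&0&0&1/3&0&0\\
2&2&&p&1&p&0&q&0&0\\ \hline
1&1&2&1&1/3&0&0&0&1/3&0\\
2&1&3&1/5&1/5&0&0&1/5&1/5&0\\
2&1&2&1/3&1/3&0&0&1/3&1/9&4/9\\
1&2&3&1&1/5&0&1/5&0&1/5&0\\
1&2&2&1&1/3&0&1/9&0&1/9&2/9\\
2&2&4&s&s&s&s&s'&s'&0\\
2&2&3&1/5&1/5&1/5&1/10&1/10&1/15&4/15\\
2&2&2&2/9&1/3&2/9&1/18&1/6&1/27&13/27
\end{array}
\]
Equal letters denote probabilities which are equal by exchangeability. In the third row $6p+4q=2$, since a tree on five leaves has two cherries.

Hence $\Lambda\ge0$ for $\sigma$, with strict inequality if $x_{A_3}>0$. Interchanging $A_1$ and $A_3$ changes the sign of $\Lambda$. So $\Lambda\le0$ for $\sigma'$, with strict inequality if $x'_{A_1}>0$. At least one of the two inequalities is strict.
\end{proof}

We can now prove the second main result.

\begin{thm}\label{thm:splits}
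Let $T$ be a rooted binary tree on $n\ge5$ taxa. There is a non-zero polynomial $F_T$ such that, for every $x\in(0,1)^{n-2}$ with $F_T(x)\neq0$, the tree $(T,x)$ is the only species tree with its split probabilities.
\end{thm}

\begin{proof}
For a rooted binary tree $T'\ne T$, let $Z$ be the set of regular $x$ such that $(T,x)$ is indistinguishable from some $(T',x')$. This set is semialgebraic. If $\dim Z<n-2$, it lies in the zero set of a non-zero polynomial. There are finitely many $T'$, so by Lemma~\ref{lem:generic} and Proposition~\ref{prop:rootedges} it suffices to prove this bound.

By Lemma~\ref{lem:topology} we may assume that $T$ and $T'$ are obtained by rooting one unrooted tree on two different edges $e$ and $e'$. Let $v$ be the endpoint of $e$ closest to $e'$. Removing $v$ divides the taxa into three sets: $A_3$ in the direction of $e$, $A_1$ in the direction of $e'$, and a third set $A_2$. Then $T$ has the form $((A_1,A_2),A_3)$, and $A_2,A_3$ are sisters in $T'$. Define $v'$ and $A_1'$ in the same way with the roles of $T$ and $T'$ reversed.
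\begin{enumerate}
\item \underline{$|A_1|\ge3$.} By Lemma~\ref{lem:far}, $Z$ lies in a hypersurface.

\item \underline{$|A_1'|\ge3$.} By Lemma~\ref{lem:far}, the possible $x'$ lie in a hypersurface. Their split probabilities form a semialgebraic set of dimension at most $n-3$. By Proposition~\ref{prop:rootedges}, $Z$ is mapped injectively into this set by a polynomial map. Hence $\dim Z\le n-3$.

\item \underline{$|A_1|,|A_1'|\le2$.} If $v\ne v'$, then $A_1'$ contains $A_2\cup A_3$, which has at least $n-2\ge3$ elements. So $v=v'$ and $A_1'=A_3$, and $T'$ has the form $((A_3,A_2),A_1)$. Then $Z$ is empty by Lemmas~\ref{lem:nearlarge} and~\ref{lem:nearsmall}.\qedhere
\end{enumerate}
\end{proof}

The bound $n\ge5$ is sharp. For four taxa, even the full distribution of the unrooted gene tree does not determine the root \cite{ADRunrooted}.

\section{Further directions}\label{sec:further}

Our results leave open what happens for non-regular trees. The first such case is a pair of sister cherries with equal edge lengths. There the equation $S(acd)-S(abc)=(u-v)g$ in Proposition~\ref{prop:below} no longer determines $g$, and a proof would have to use other information on the populations above. We expect that genericity is only a limitation of the method.

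\begin{conj}
Every binary species tree with positive internal edge lengths is determined by its clade probabilities.
\end{conj}

The proofs of Theorem~\ref{thm:clades} and Proposition~\ref{prop:rootedges} are constructive. Each step solves a linear system or inverts a monotone function of one variable. However, the linear forms involved may have exponentially many terms, and they are ill-conditioned near non-regular trees. It would be useful to know how many gene trees are needed to estimate the edge lengths from clade or split frequencies.

\end{document}
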